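\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ind}{{\bf 1}}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\MM}{\mathsf M}
\newcommand{\dd}{\mathsf d}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\vv}[1]{{\boldsymbol #1}}
\newcommand{\eqd}{\stackrel{d}{=}}

\title[The index of stable processes on metric spaces]{The exact range of the index for stable processes with stationary increments on metric spaces}
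\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy

\begin{abstract}
Fractional $\alpha$-stable fields with stationary increments are considered on spaces whose metric is a measure definite kernel. No compatibility is assumed between the group of isometries and the measure representing the metric. The indices for which such fields always exist are determined, for every locally compact second countable group and every $\alpha\in(0,2]$. For a non-amenable group the critical Hurst index is $\frac12\max(1,1/\alpha)$. The key is a rigidity theorem: on a suitable space, no nontrivial isotropic field with stationary increments is smoother than the L\'evy Brownian field. A two-point homogeneous space with this property is also constructed.
\end{abstract}

\maketitle

\section{Introduction}
A random field indexed by a metric space $(\MM,\dd)$ can be tied to the geometry in two ways. The size of its increments can be prescribed by the distance, and their joint law can be required to be invariant under a group $G$ of isometries. For L\'evy's Brownian field \cite{levy}, the centered Gaussian field with $\E(\mathbb B_x-\mathbb B_y)^2=\dd(x,y)$, the first requirement implies the second, because a Gaussian law is determined by its covariance.

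For a symmetric $\alpha$-stable (S$\alpha$S) field $Z$ vanishing at a marked point $o$, the two requirements read
\begin{align}
\E e^{i\theta(Z_x-Z_y)}&=\exp\big(-|\theta|^\alpha\dd^\beta(x,y)\big), && x,y\in\MM,\ \theta\in\R,\label{eq:scale}\\
\{Z_{gx}-Z_{go}\}_{x\in\MM}&\eqd\{Z_x\}_{x\in\MM}, && g\in G.\label{eq:SI}
\end{align}
The Hurst index is $H=\beta/\alpha$. When $\alpha<2$, \eqref{eq:scale} does not imply \eqref{eq:SI}. The natural index spaces are then those whose metric is a \emph{measure definite kernel}, meaning that
\begin{equation}\label{eq:MDK}
\dd(x,y)=\mu(A_x\Delta A_y),\quad x,y\in\MM,
\end{equation}
for some sets $A_x$ in a measure space $(E,\mathcal E,\mu)$. Earlier work gives the following.
\begin{enumerate}[a.]
\item Integral-geometric constructions on the classical spaces go back to Chentsov \cite{chentsov} and Takenaka \cite{takenaka}. Istas \cite{istas} studied \eqref{eq:scale} on general metric spaces.
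\item The main theorem of Fu and Wang \cite{FW} provides fields of Chentsov type satisfying \eqref{eq:scale} and \eqref{eq:SI} for all $\beta\in(0,1)$. It assumes that the representation \eqref{eq:MDK} is \emph{equivariant}: $G$ acts on $E$, preserves $\mu$, and transports the sets $A_x\Delta A_y$.
\item For countable spaces, Cornulier, Stalder and Valette \cite[Proposition 2.8]{CSV} showed that an equivariant representation of $\dd$ exists when $G$ is amenable. Following Robertson and Steger \cite{RS}, they also showed that one always exists for $\dd^{1/2}$.
\end{enumerate}
Later studies of these fields have addressed simulation \cite{FW2}, limit theorems \cite{SWZ} and, in the Gaussian case, persistence \cite{AH}. We are not aware of a published result on how far the exponent $1/2$ can be raised for a non-amenable group. The case of the exponent $1$ is raised in \cite[Remark 2.9]{CSV}.

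We determine exactly what holds when the equivariance assumption is removed from the theorem of Fu and Wang. There are three contributions.
\begin{enumerate}[1.]
\item For each locally compact second countable group $G$ and each $\alpha$, we find all $\beta$ for which \eqref{eq:scale} and \eqref{eq:SI} can be realized on every measure definite space (Theorem \ref{thm:main}). The range is $\beta\le1$ if $G$ is amenable. Otherwise it is $\beta\le\max(1,\alpha)/2$, and $\beta\le1/2$ for non-Gaussian fields of Chentsov type. Existence in these ranges comes from combining and slightly extending known constructions. The new part is that the ranges are optimal for every non-amenable group.
\item Optimality follows from a rigidity theorem that does not involve stability (Theorem \ref{thm:rigid}). Every non-amenable group acts on a measure definite space on which an isotropic field with stationary increments of size $o(\dd^{1/2})$ must vanish. The L\'evy Brownian field shows that $o$ cannot be replaced by $O$.
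\item The same rigidity occurs on a space that is two-point homogeneous, as the Euclidean spaces, spheres and hyperbolic spaces of \cite{FW} are (Theorem \ref{thm:hom}). On that space, even an upper bound in place of \eqref{eq:scale} forces the field to vanish above the critical index.
\end{enumerate}

The proof borrows several ideas from theoretical computer science. The index space is built with Shamir's secret sharing \cite{shamir}, used as in multiparty computation and zero-knowledge proofs \cite{BGW,IKOS}. Bourgain's junta theorem \cite{bourgain} was applied to obstruct embeddings into $L^1$ by Khot and Vishnoi \cite{KV} and by Khot and Naor \cite{KN}. Changing one coordinate among many, as in Lemma \ref{lem:noatom}, is modelled on Khot's smooth label cover \cite{khot}.

Section \ref{sec:review} collects the existence results, and Section \ref{sec:main} derives the main theorem from the rigidity theorem. The extremal space is constructed in Section \ref{sec:space} and shown to be rigid in Section \ref{sec:rigid}. Section \ref{sec:hom} contains the two-point homogeneous example.

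\section{Equivariant Chentsov representations}\label{sec:review}
\subsection{Setting}
Throughout, $G$ is a locally compact second countable group. A \emph{$G$-space} is a separable metric space $(\MM,\dd)$ with a marked point $o$ and a continuous isometric action of $G$. It is \emph{measure definite} if \eqref{eq:MDK} holds. A real field $Z$ with $Z_o=0$ has \emph{stationary increments} if \eqref{eq:SI} holds for the finite-dimensional distributions.

An \emph{$(\alpha,\beta)$-field} is an S$\alpha$S field satisfying \eqref{eq:scale} and \eqref{eq:SI}. It is of \emph{Chentsov type} if it has the law of $\{M_\alpha(A_x)\}_{x\in\MM}$ for some family of sets $A_x$ and some S$\alpha$S random measure $M_\alpha$ with a $\sigma$-finite control measure; see \cite{ST}.

A representation \eqref{eq:MDK} is \emph{equivariant} if $\mu$ is $\sigma$-finite, $A_o=\emptyset$, and $G$ acts on $E$ by $\mu$-preserving maps such that $A_{gx}\Delta A_{gy}=g(A_x\Delta A_y)$. This is Assumption 2.2 of \cite{FW}.

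\begin{theorem}[{Fu and Wang \cite[Theorem 3.4 and Proposition 3.5]{FW}}]\label{thm:FW}
If $\dd$ has an equivariant representation, then $\MM$ carries an $(\alpha,\beta)$-field of Chentsov type for all $\alpha\in(0,2]$ and $\beta\in(0,1]$.
\end{theorem}
The endpoint $\beta=1$ is the classical field $M_\alpha(A_x)$, reviewed in \cite[Section 2]{FW}.

\subsection{Two sources of equivariance}
For countable $\MM$ the next statement is in \cite[Proposition 2.8]{CSV}, and part (i) is essentially due to \cite{RS}. We adapt the arguments to our setting.

\begin{proposition}\label{prop:exist}
Let $(\MM,\dd)$ be a measure definite $G$-space.
\begin{enumerate}[(i)]
\item The metric $\dd^{1/2}$ has an equivariant representation.
\item If $G$ is amenable, so does $\dd$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $E=\{0,1\}^\MM$ and $A_x=\{\omega:\omega_x\ne\omega_o\}$. Let $\mathcal R$ be the ring of cylinder sets containing neither of the two constant configurations. Each member of $\mathcal R$ is covered by finitely many sets $\{\omega_x\neq\omega_y\}$.

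It is enough to find a $G$-invariant finitely additive $\lambda:\mathcal R\to[0,\infty)$ such that $\lambda(\omega_x\ne\omega_y)$ is the metric in question. Indeed, cylinders are compact and open, so $\lambda$ is a premeasure, and its Carath\'eodory extension is invariant. Let $E_0$ be the union of the $A_x$ over a countable dense set of points $x$. It contains every $A_x$ up to a null set, and is therefore invariant up to null sets. Then $\lambda(\,\cdot\cap E_0)$ is the required $\sigma$-finite measure.

For (i), note that $\dd$ is of negative type, so the L\'evy Brownian field $\mathbb B$ exists. Set
\[
\lambda(C)=\sqrt{\pi/2}\int_\R\P\big((\ind_{\{\mathbb B_x>u\}})_{x\in\MM}\in C\big)\,du .
\]
This is invariant because $\mathbb B$ has stationary increments. Moreover $\lambda(\omega_x\ne\omega_y)=\sqrt{\pi/2}\,\E|\mathbb B_x-\mathbb B_y|=\dd^{1/2}(x,y)$.

For (ii), consider all finitely additive $\lambda\geq 0$ with $\lambda(\omega_x\ne\omega_y)=\dd(x,y)$. They form a convex set, which is nonempty by \eqref{eq:MDK} and compact for pointwise convergence. If $C$ depends on the coordinates $x_1,\dots,x_n$, then $|\lambda(gC)-\lambda(hC)|\le\sum_i\dd(gx_i,hx_i)$. Hence the affine action of $G$ on this set is continuous, and amenability gives a fixed point.
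\end{proof}

\section{The range of the index}\label{sec:main}
We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a locally compact second countable group, $\alpha\in(0,2]$ and $\beta>0$.
\begin{enumerate}[(i)]
\item Every measure definite $G$-space carries an $(\alpha,\beta)$-field if and only if
\[
\beta\le\begin{cases}1&\text{if $G$ is amenable},\\ \max(1,\alpha)/2&\text{otherwise}.\end{cases}
\]
\item For $\alpha<2$, every measure definite $G$-space carries an $(\alpha,\beta)$-field of Chentsov type if and only if
\[
\beta\le\begin{cases}1&\text{if $G$ is amenable},\\ 1/2&\text{otherwise}.\end{cases}
\]
\end{enumerate}
For non-amenable $G$, a single space $\MM_G$ is extremal in (i) and (ii) for all $\alpha$.
\end{theorem}

The space $\MM_G$ comes from the next theorem, which is proved in Sections \ref{sec:space} and \ref{sec:rigid}. Call a field \emph{isotropic} if the law of $|Z_x-Z_y|$ depends only on $\dd(x,y)$.

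\begin{theorem}\label{thm:rigid}
If $G$ is not amenable, there is a measure definite $G$-space $\MM_G$, containing an isometric copy of $[0,1]$, with the following property. If $Z$ is a real isotropic field on $\MM_G$ with stationary increments and
\begin{equation}\label{eq:smooth}
\E\min(1,|Z_x-Z_y|)=o\big(\dd^{1/2}(x,y)\big)\quad\text{as }\dd(x,y)\to0,
\end{equation}
then $Z_x=0$ almost surely for every $x$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} For amenable $G$, combine Proposition \ref{prop:exist}(ii) with Theorem \ref{thm:FW}. For any $G$ and $\beta\le1/2$, use Proposition \ref{prop:exist}(i) and apply Theorem \ref{thm:FW} to $\dd^{1/2}$ with the exponent $2\beta$.

If $\beta\le\alpha/2$, then $\dd^{2\beta/\alpha}$ is of negative type. Let $X$ be the centered Gaussian field with $X_o=0$ and $\E(X_x-X_y)^2=2\dd^{2\beta/\alpha}(x,y)$. Let $\xi\ge0$ be independent of $X$ with $\E e^{-s\xi}=\exp(-s^{\alpha/2})$. The sub-Gaussian field $\xi^{1/2}X$ is then an $(\alpha,\beta)$-field.

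\emph{The bound $\beta\le1$.} By \eqref{eq:scale}, the kernel $e^{-t\dd^\beta}$ is positive definite for all $t>0$. Take $\{0,1\}^2$ with the Hamming metric and the trivial action. Testing against $(-1)^{x_1+x_2}$ gives $1-2e^{-t}+e^{-2^\beta t}\ge0$. Letting $t\to0$ yields $2^\beta\le2$.

\emph{The non-amenable case of (i).} Suppose that $Z$ is an $(\alpha,\beta)$-field on $\MM_G$ with $\beta>\max(1,\alpha)/2$. Choose $p<\min(1,\alpha)$ with $p\beta/\alpha>1/2$. Then
\begin{equation}\label{eq:moment}
\E\min(1,|Z_x-Z_y|)\le\E|Z_x-Z_y|^p=C\dd^{p\beta/\alpha}(x,y),
\end{equation}
which contradicts Theorem \ref{thm:rigid}.

\emph{The non-amenable case of (ii).} Let $Z_x=M_\alpha(A_x)$ be an $(\alpha,\beta)$-field on $\MM_G$ with control measure $\mu$, so that $\mu(A_x\Delta A_y)=\dd^\beta(x,y)$. Writing $A^1=A$ and $A^0=A^c$, we have
\[
-\log\E\exp\Big(i\sum_{j=1}^n\theta_j(Z_{gx_j}-Z_{go})\Big)=\sum_{\vv\delta\in\{0,1\}^n\setminus\{\vv0\}}|\langle\vv\theta,\vv\delta\rangle|^\alpha\,\mu\Big(\bigcap_{j=1}^n(A_{gx_j}\Delta A_{go})^{\delta_j}\Big).
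\]
For $\alpha<2$ the symmetric spectral measure of an S$\alpha$S vector is unique \cite[Theorem 2.4.3]{ST}. So the masses on the right do not depend on $g$.

Let $N$ be a Poisson random measure with intensity $\mu$, let $\varepsilon$ be an independent uniform sign, and put $f(x)=\varepsilon(-1)^{N(A_x)}$. Then $f(gx)=\varepsilon'(-1)^{N(A_{gx}\Delta A_{go})}$, where $\varepsilon'=f(go)$ is again a uniform sign independent of $N$. Hence the law of $f$ is $G$-invariant. Since
\[
\P(f(x)\ne f(y))=\tfrac12\big(1-e^{-2\dd^\beta(x,y)}\big),
\]
Theorem \ref{thm:rigid} applied to $f(x)-f(o)$ gives $\beta\le1/2$.
\end{proof}

\begin{remark}
For non-amenable $G$, the range in (i) is $H\le\frac12\max(1,1/\alpha)$. This is exactly half of the range available on the real line \cite[Chapter 7]{ST}. The amenable case covers, for instance, every compact measure definite space with its full isometry group.
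\end{remark}

\begin{remark}
By (ii) and Theorem \ref{thm:FW}, no power $\dd^\beta$ with $\beta>1/2$ has an equivariant representation on $\MM_G$. The square root in Proposition \ref{prop:exist}(i) is therefore optimal for every non-amenable group.

All intermediate thresholds occur for individual spaces. For $s\in[1/2,1]$, the space $(\MM_G,\dd^s)$ is measure definite by \cite[Proposition 4.1]{FW}. For $\alpha<2$, it carries an $(\alpha,\beta)$-field of Chentsov type exactly when $\beta\le1/(2s)$.
\end{remark}

\section{A measure definite kernel for a non-amenable group}\label{sec:space}
In this section and the next, $G$ is not amenable and $\Gamma$ is a countable dense subgroup of $G$.

\subsection{Five pairwise invariant $\sigma$-algebras}
We first construct a measure that is invariant on any two of five $\sigma$-algebras, but cannot be made invariant on all five together.

\begin{lemma}\label{lem:five}
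There are a standard probability space $(\Sigma,\nu)$, a Borel action of $G$ on $\Sigma$, $G$-invariant $\sigma$-algebras $\calF_1,\dots,\calF_5$, and countable $\Gamma$-invariant algebras $\calA_i\subset\calF_i$ with the following properties, where $\calA=\bigcup_i\calA_i$.
\begin{enumerate}[(a)]
\item $\nu(g(O\cap O'))=\nu(O\cap O')$ for all $i,j$ and all $g\in G$, $O\in\calF_i$, $O'\in\calF_j$.
\item There is no random function $\chi:\calA\to\{0,1\}$ that has a $\Gamma$-invariant law, is almost surely a Boolean homomorphism on each $\calA_i$, and satisfies $\P(\chi(O)=1)\le C\nu(O)$ for some constant $C$ and all $O\in\calA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ is not amenable, it acts continuously on a compact metric space $K$ with no invariant probability measure \cite[Section 4.1]{zimmer}.

\emph{Step 1: encoding points of $K$ by quadratic equations.}
For each $n$, let $\calD_n$ be a finite Borel partition of $K$ into nonempty sets of diameter at most $1/n$. Let $\calD$ be the disjoint union of the $\calD_n$. A \emph{configuration} is a nonempty locally finite set $\Pi\subset G\times[0,1]$. The group acts on configurations by left translation, and a point $\gamma\in\Pi$ acts on $K$ through its first coordinate.

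Given $\Pi$, let $V=\F_7^{\Pi\times\calD}$, where $\F_7$ is the field with seven elements. Consider the following equations for $b\in V$:
\[
\sum_{U\in\calD_n}b(\gamma,U)=1\quad(\gamma\in\Pi,\ n\in\N),\qquad
b(\gamma,U)b(\gamma',U')=0\quad\text{if }\gamma\overline U\cap\gamma'\overline{U'}=\emptyset.
\]
Write them as $Q(b)=0$. Here $Q$ takes values in a countable power $V'$ of $\F_7$, and its coordinates are polynomials of degree at most $2$. Fix $z_0\in K$. Then $b_\Pi(\gamma,U)=\ind_{\{z_0\in\gamma U\}}$ is a solution.

Conversely, let $b$ be a solution. The compact sets $\gamma\overline U$ with $b(\gamma,U)\ne0$ meet pairwise, and they include sets of arbitrarily small diameter. So they have exactly one common point $\zeta(\Pi,b)$. The map $\zeta$ is Borel and $G$-equivariant.

\emph{Step 2: sharing a solution.}
By Lagrange interpolation there are $\lambda_i,\lambda_i',\lambda_i''\in\F_7$, $i=1,\dots,5$, such that
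\[
\sum_i\lambda_iP(i),\qquad\sum_i\lambda_i'P(i),\qquad\sum_i\lambda_i''P(i)
\]
are the coefficients of $1,t^3,t^4$ in any polynomial $P(t)$ of degree at most $4$. Put $V''=V'\times V\times V$ and
\[
\Phi_i(u)=(\lambda_iQ(u),\lambda_i'u,\lambda_i''u)\in V'',\quad u\in V.
\]
For $u_1,\dots,u_5\in V$, let $P$ be the $V$-valued polynomial of degree at most $4$ with $P(i)=u_i$. If $\deg P\le2$, then $Q(P(t))$ has degree at most $4$. Consequently
\begin{equation}\label{eq:share}
\sum_i\Phi_i(u_i)=0\iff\deg P\le2\text{ and }Q(P(0))=0.
\end{equation}

Let $\Sigma$ be the set of triples $(\Pi,(u_i),(R_{ij}))$, where $u_i\in V$ and $R$ is an antisymmetric $5\times5$ matrix with entries in $V''$ such that
\begin{equation}\label{eq:rows}
\sum_jR_{ij}=\Phi_i(u_i),\quad i=1,\dots,5.
\end{equation}
Summing over $i$ gives $\sum_i\Phi_i(u_i)=0$. By \eqref{eq:share}, $\zeta(\Pi,P(0))$ defines an equivariant Borel map from $\Sigma$ to $K$.

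Let $\xi_i=(\Pi,u_i,(R_{ij})_j)$ and $\calF_i=\sigma(\xi_i)$. The map $\xi_i$ takes values in the set $X_i$ of all such triples satisfying $R_{ii}=0$ and the $i$th equation of \eqref{eq:rows}. The spaces $\Sigma$ and $X_i$ consist of configurations with marks on points and on pairs of points, and are standard Borel.

We need a completion property. Suppose that $\sum_l\Phi_l(u_l)=0$ and that two rows $i\neq j$ are given, compatible with antisymmetry and with \eqref{eq:rows}. The row sums then required of the remaining $3\times3$ block add up to zero. Any three elements with sum zero are the row sums of an antisymmetric $3\times 3$ matrix. Hence the two rows extend to a full matrix $R$. In particular, taking $P(t)=b_\Pi+rt$ with $r\in V$ arbitrary, we see that $\xi_i$ maps $\Sigma$ onto $X_i$.

\emph{Step 3: the measure.}
Let $\Pi$ be a Poisson process whose intensity is the product of left Haar measure and Lebesgue measure. It is almost surely nonempty, since $G$ is not compact. Given $\Pi$, let $r_1,r_2$ be independent and uniform on the compact group $V$, and put
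\[
u_i=b_\Pi+ir_1+i^2r_2.
\]
Given these, let $R$ be uniform on the coset of antisymmetric matrices satisfying \eqref{eq:rows}. This defines $\nu$.

Fix $i\ne j$. Since $ij(j-i)\ne0$ in $\F_7$, the pair $(u_i,u_j)$ is uniform on $V^2$ given $\Pi$. Given $\Pi$ and all the $u_l$, the completion property shows that rows $i$ and $j$ are uniform on the coset of compatible pairs of rows. That coset depends only on $(\Pi,u_i,u_j)$. This description of the law of $(\xi_i,\xi_j)$ does not involve $b_\Pi$ and is invariant under $G$. Thus (a) holds.

\emph{Step 4: proof of (b).}
On the space of pairs $(\Pi,r)$ with $r\in V''$, choose a countable family $\mathcal C$ of Borel sets that separates points and is invariant under $\Gamma$ and under $r\mapsto-r$. On $X_i$, choose a countable $\Gamma$-invariant algebra of Borel sets that separates points and contains the sets $\{(\Pi,R_{ij})\in S\}$ for all $j$ and $S\in\mathcal C$. Let $\calA_i$ be its pullback by $\xi_i$.

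Let $\widehat X_i$ be the Stone space of $\calA_i$, that is, the compact metrizable space of Boolean homomorphisms $\calA_i\to\{0,1\}$. Evaluation is an injective Borel map from $X_i$ to $\widehat X_i$, so it identifies $X_i$ with a Borel subset \cite[Theorem 15.1]{kechris}.

Suppose that $\chi$ is as in (b). Its restriction to $\calA_i$ is a random point $x_i\in\widehat X_i$. The law of $x_i$ is at most $C$ times that of $\xi_i$ on clopen sets, hence on Borel sets. Thus $x_i\in X_i$ almost surely. The sets $\{(\Pi,R_{ij})\in S\}$, $S\in\mathcal C$, belong to both $\calA_i$ and $\calA_j$. So $x_i$ and $x_j$ have the same configuration and satisfy $R_{ij}=-R_{ji}$.

It follows that $x_1,\dots,x_5$ form a random point of $\Sigma$ with a $\Gamma$-invariant law. The image of this law on $K$ is $\Gamma$-invariant, hence $G$-invariant by continuity. This contradicts the choice of $K$.
\end{proof}

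\subsection{The space $\MM_G$}
Equip $\Sigma^\N$ with the measure $\nu^{\otimes\N}$ and the diagonal action. For $O\in\calA$, write $O^{(n)}$ for the indicator of $\{\sigma\in\Sigma^\N:\sigma_n\in O\}$. For $q\in\{1,\dots,5\}^\N$, let $\calL_q$ be the $\Q$-algebra generated by the functions $O^{(n)}$ with $n\in\N$ and $O\in\calA_{q_n}$. We identify it with the algebra of locally constant rational-valued functions on the compact space
\[
\Omega_q=\prod_{n\in\N}\widehat X_{q_n}.
\]
The union of all the $\calL_q$ is countable.

Let $\mathbb K\subset\R$ be the countable field generated by the numbers $\nu(O\cap O')$ with $O,O'\in\calA$. In the real Hilbert space $L^2([0,1)\times\Sigma^\N)$, let $\MM_0$ be the countable set of functions
\[
x=\sum_l\ind_{I_l}\otimes a_l .
\]
Here $(I_l)$ is a finite partition of $[0,1)$ into intervals with endpoints in $\mathbb K$, and the $a_l$ are $\{\pm1\}$-valued members of a common $\calL_q$. Define $\MM_G$ as the closure of $\MM_0$, with $o=1$ and
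\[
\dd(x,y)=({\rm Leb}\otimes\nu^{\otimes\N})(x\ne y)=\tfrac12\big(1-\langle x,y\rangle\big).
\]
This metric is measure definite, with $A_x=\{x=-1\}$. The points $x_s=1-2\cdot\ind_{[0,s)}$, $s\in[0,1]$, form an isometric copy of $[0,1]$. The set of distances in $\MM_0$ is $\mathbb K\cap[0,1]$.

It remains to define the action. Let $\calH_q\subset L^2$ consist of the functions measurable for the product of the Borel $\sigma$-algebra of $[0,1)$ and $\bigotimes_n\calF_{q_n}$. By Lemma \ref{lem:five}(a), $G$ acts orthogonally on $\calH_q$. This representation is weakly measurable and $\calH_q$ is separable, so it is continuous. Applying (a) in each coordinate also gives
\[
\langle gx,gy\rangle=\langle x,y\rangle,\quad x\in\calH_q,\ y\in\calH_{q'}.
\]
The representations therefore extend to one continuous orthogonal representation on the closed span $\calH$ of all the $\calH_q$. Since $\Gamma$ preserves $\MM_0$, the group $G$ preserves $\MM_G$. Thus $\MM_G$ is a measure definite $G$-space.

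\section{A rigidity theorem}\label{sec:rigid}
We prove Theorem \ref{thm:rigid} through its special case for signs.

\begin{proposition}\label{prop:sign}
Let $f$ be a $\{\pm1\}$-valued field on $\MM_0$ with a $\Gamma$-invariant law. If $\P(f(x)\ne f(y))=F(\dd(x,y))$ and $F(s)=o(\sqrt s)$ as $s\to0$, then $F=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $U$ be uniform on $[0,2\pi)$ and independent of $Z$. For $\theta\in\{1,\sqrt2\}$ put $f(x)={\rm sgn}\cos(\theta Z_x+U)$. Modulo $2\pi$, the variable $\theta Z_{go}+U$ is uniform and independent of $Z$. Hence \eqref{eq:SI} makes the law of $f$ invariant. Moreover
\[
\P(f(x)\ne f(y))=\pi^{-1}\E\,{\rm dist}\big(\theta(Z_x-Z_y),2\pi\mathbb Z\big)\le\E\min(1,|Z_x-Z_y|).
\]
By Proposition \ref{prop:sign}, $\theta Z_x\in2\pi\mathbb Z$ almost surely for $x\in\MM_0$ and both values of $\theta$. So $Z$ vanishes on $\MM_0$, and then on $\MM_G$ by \eqref{eq:smooth}.
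\end{proof}

To prove the proposition, we attach random multilinear forms to $f$. Invariance prevents these forms from having atoms, whereas the smoothness of a nonconstant $f$ produces atoms.

\subsection{Random multilinear forms}
We use the following theorem of Pe\l czy\'nski \cite{pelczynski}; see also \cite{BV}.

\begin{theorem}\label{thm:pel}
Let $\Omega$ be compact and metrizable. Every bounded $r$-linear form $B$ on $C(\Omega)$ has a unique $r$-linear extension to the bounded Borel functions such that
\[
B(a_{1,n},\dots,a_{r,n})\to B(a_1,\dots,a_r)
\]
whenever each sequence $(a_{l,n})_n$ is uniformly bounded and converges pointwise to $a_l$.
\end{theorem}

Write $\vv a=(a_1,\dots,a_k)$. An \emph{admissible form of order $k$} is a random real function $B(\vv a,\vv b)$ on the countable set $\bigcup_q(\calL_q^k\times\calL_q^k)$ with the following properties. Its law is $\Gamma$-invariant. Almost surely, for each $q$, it is $\Q$-linear in each of its $2k$ arguments and satisfies
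\begin{equation}\label{eq:B1}
B(\vv a,\vv b)^2\le B(\vv a,\vv a)B(\vv b,\vv b),\qquad0\le B(\vv a,\vv a)\le\prod_l\|a_l\|_\infty^2.
\end{equation}
Finally,
\begin{equation}\label{eq:B2}
\E B(\vv a,\vv a)\le\prod_l\|a_l\|_2^2.
\end{equation}
The norms are the supremum norm and that of $L^2(\nu^{\otimes\N})$.

By \eqref{eq:B1}, the restriction of $B$ to $\calL_q$ extends to $C(\Omega_q)$. Let $B_q$ be its further extension given by Theorem \ref{thm:pel}. For a tuple $\vv U$ of sets, or of points, let $\ind_{\vv U}$ be the tuple of their indicators. An \emph{atom} of $B_q$ is a tuple $\vv\omega\in\Omega_q^k$ with $B_q(\ind_{\vv\omega},\ind_{\vv\omega})>0$.

Fix an enumeration of each $\calA_i$. Let $\calP_n=\calP_n(q)$ be the partition of $\Omega_q$ generated by the first $n$ sets in each of the first $n$ coordinates. Define $\calP_n^j$ in the same way, omitting the $j$th coordinate.

\begin{lemma}\label{lem:noatom}
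Let $B$ be an admissible form. Let the $q_n$ be independent and uniform on $\{1,\dots,5\}$, and independent of $B$. Then almost surely $B_q$ has no atom.
\end{lemma}

\begin{proof}
\emph{Step 1: restriction to lines.}
A \emph{$j$-line} is a subset of $\Omega_q$ obtained by prescribing all coordinates except the $j$th. We label it by the prescribed coordinates. Let $\vv z$ be a $k$-tuple of $j$-lines, and let $\vv U_n$ be the tuple of cells of $\calP_n^j$ containing them. For $O\in\calA$ put
\[
L_{\vv z}(O)=\lim_{n\to\infty}B\big(O^{(j)}\ind_{\vv U_n},\ind_{\vv U_n}\big),
\]
where the factor $O^{(j)}$ multiplies only the first entry of the tuple. If $O\in\calA_i$, Theorem \ref{thm:pel} shows that the limit exists and equals $B_{q'}(O^{(j)}\ind_{\vv z},\ind_{\vv z})$, where $q'$ is $q$ with its $j$th entry replaced by $i$. This description does not refer to the partitions, so the construction commutes with $\Gamma$. The function $L_{\vv z}$ is bounded by $1$, is finitely additive on each $\calA_i$, and does not depend on $q_j$.

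Set
\[
Y_j(O)=\liminf_{n\to\infty}\sum_{\vv U\in(\calP_n^j)^k}B\big(O^{(j)}\ind_{\vv U},O^{(j)}\ind_{\vv U}\big).
\]
Distinct tuples of $j$-lines eventually lie in distinct tuples of cells. Hence \eqref{eq:B1}, \eqref{eq:B2} and Fatou's lemma give
\begin{equation}\label{eq:Y}
\sum_{\vv z}L_{\vv z}(\Sigma)\le Y_j(\Sigma),\qquad L_{\vv z}(O)^2\le Y_j(O),\qquad\E Y_j(O)\le\nu(O).
\end{equation}

Fix $\eta\in(0,1)$. Let $S_j$ be the set of tuples $\vv z$ of $j$-lines with $L_{\vv z}(\Sigma)>\eta$. It is almost surely finite by \eqref{eq:Y}, and it is defined by a Borel condition. By the Lusin--Novikov theorem \cite[Theorem 18.10]{kechris}, $E_j=\{S_j\ne\emptyset\}$ is an event. On $E_j$ we can select $\vv z_j$ uniformly from $S_j$, as a measurable function of $B$, $(q_n)_{n\ne j}$ and an independent uniform variable. Put
\[
\chi_j=L_{\vv z_j}/L_{\vv z_j}(\Sigma).
\]
Conditionally on $E_j$, this is a random element of $[-1/\eta,1/\eta]^\calA$ with a $\Gamma$-invariant law.

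\emph{Step 2: $\chi_j$ is asymptotically multiplicative.}
Fix $i$ and $O,O'\in\calA_i$. Let
\[
D_j=|\chi_j(O\cap O')-\chi_j(O)\chi_j(O')|\ \text{ on }E_j,\qquad D_j=0\ \text{ otherwise}.
\]
We claim that $\ind_{\{q_j=i\}}D_j\to0$ almost surely. Fix an outcome and an infinite set of indices $j$ for which $q_j=i$ and $E_j$ occurs. It suffices to find a subsequence along which $D_j\to0$.

Two lines in different directions share at most one point. So a sequence of lines in distinct directions has a subsequence whose indicators converge pointwise, either to $0$ or to the indicator of a point lying on all of them. Apply this to each of the $k$ entries of $\vv z_j$. Since $L_{\vv z_j}(\Sigma)>\eta$, Theorem \ref{thm:pel} excludes the limit $0$. Thus $\ind_{\vv z_j}\to\ind_{\vv\omega}$ for some $\vv\omega\in\Omega_q^k$, and $B_q(\ind_{\vv\omega},\ind_{\vv\omega})\ge\eta$.

Along a further subsequence, $O^{(j)}(\omega_1)=s$ and $O'^{(j)}(\omega_1)=s'$ are constant. Then $O^{(j)}\ind_{\vv z_j}\to s\ind_{\vv\omega}$ pointwise, and similarly for $O'$ and $O\cap O'$. By Theorem \ref{thm:pel},
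\[
\chi_j(O)\to s,\qquad\chi_j(O')\to s',\qquad\chi_j(O\cap O')\to ss'.
\]
This proves the claim. The variables $D_j$ are uniformly bounded and $D_j$ is independent of $q_j$. Therefore
\begin{equation}\label{eq:D}
\E D_j=5\,\E\big(\ind_{\{q_j=i\}}D_j\big)\to0.
\end{equation}

\emph{Step 3: conclusion.}
Suppose that $\P(E_j)\ge p>0$ along a subsequence. Let $\chi$ be a subsequential limit in law of $\chi_j$ conditioned on $E_j$. Its law is $\Gamma$-invariant and $\chi(\Sigma)=1$. On each $\calA_i$ it is additive, and it is multiplicative by \eqref{eq:D}. So it is a $\{0,1\}$-valued Boolean homomorphism there. By \eqref{eq:Y},
\[
\P(\chi(O)=1)=\E\chi(O)^2\le\nu(O)/(p\eta^2).
\]
This contradicts Lemma \ref{lem:five}(b). Hence $\P(E_j)\to0$.

Now let $\vv\omega$ be an atom with $B_q(\ind_{\vv\omega},\ind_{\vv\omega})>\eta$. As $j\to\infty$, the indicator of the $j$-line through $\omega_l$ converges pointwise to that of $\omega_l$. By Theorem \ref{thm:pel}, $E_j$ then occurs for all large $j$, which has probability zero. Let $\eta\to0$ along a sequence.
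\end{proof}

\subsection{Atoms from smoothness}
For $\phi:\{\pm1\}^r\to\{\pm1\}$, write $\phi(\epsilon)=\sum_T\widehat\phi(T)\epsilon^T$, where $T\subset\{1,\dots,r\}$ and $\epsilon^T=\prod_{i\in T}\epsilon_i$. We need Bourgain's junta theorem \cite{bourgain} with the sharp exponent of Kindler, Kirshner and O'Donnell \cite[Theorem 3.5]{KKO}, in the following qualitative form.

\begin{theorem}\label{thm:junta}
For every $\varepsilon>0$ there is $c>0$ such that, for each sufficiently large $m$, the following holds with some $n_0=n_0(\varepsilon,m)$. Every $\phi:\{\pm1\}^r\to\{\pm1\}$ with
\[
\sum_{|T|>m}\widehat\phi(T)^2\le c/\sqrt m
\]
is within squared $L^2$-distance $\varepsilon$ of a function of at most $n_0$ coordinates.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
For $N\in\N$ and $t=1,\dots,N$, let $I_t=[(t-1)/N,t/N)$.

\emph{Step 1: the covariance is a generating function.}
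The points $o,x_s,x_{s'}$ show that $|F(s)-F(s')|\le F(|s-s'|)$. So $F$ extends continuously to $[0,1]$, and $\E f(x)f(y)=\kappa(\langle x,y\rangle)$ with $\kappa(\rho)=1-2F((1-\rho)/2)$.

Let $\phi(\epsilon)=f(\sum_t\epsilon_t\ind_{I_t})$. Let $(\epsilon_t,\epsilon_t')$ be independent pairs of uniform signs with correlation $\rho\in[-1,1]$. By the law of large numbers,
\[
\sum_T\rho^{|T|}\,\E\widehat\phi(T)^2=\E\kappa\Big(\frac1N\sum_t\epsilon_t\epsilon'_t\Big)\longrightarrow\kappa(\rho).
\]
Thus $\kappa$ is a continuous pointwise limit of probability generating functions on $[-1,1]$. It follows that $\kappa(\rho)=\sum_{k\ge0}w_k\rho^k$ with $w_k\ge0$ and $\sum_kw_k=1$. Moreover
\begin{equation}\label{eq:tail}
(1-e^{-1})\sum_{k>m}w_k\le1-\kappa(1-1/m)=o(m^{-1/2}).
\end{equation}
Suppose for a contradiction that $F\ne0$, that is, $v:=1-w_0>0$.

\emph{Step 2: Fourier coefficients are nearly multilinear.}
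For $x\in\MM_0$ let
\[
\Psi(x)=\big(\sqrt{w_k}\,x^{\otimes k}\big)_{k\ge0}\in\bigoplus_{k\ge0}\calH^{\otimes k}.
\]
Realize $f$ on the canonical space $\{\pm1\}^{\MM_0}$, on which $\Gamma$ preserves $\P$. Since $\langle\Psi(x),\Psi(y)\rangle=\E f(x)f(y)$, the map $\Psi(x)\mapsto f(x)$ extends to a linear isometry $J$ from the closed span of the $\Psi(x)$ into $L^2(\P)$. Extend $J$ by zero on the orthogonal complement. It commutes with $\Gamma$. For $y_1,\dots,y_k\in\calH$ define
\[
W(y_1,\dots,y_k)=\sqrt{w_k}\,J\Big(\sum_\pi y_{\pi(1)}\otimes\dots\otimes y_{\pi(k)}\Big),
\]
the sum being over all permutations. These variables are multilinear in the $y_l$, and their joint law is $\Gamma$-invariant.

A \emph{frame} is a finite family $e_i=\ind_{I_{t(i)}}\otimes a_i$, $i=1,\dots,r$, whose supports partition $[0,1)\times\Sigma^\N$, where the $a_i$ are $\{0,\pm1\}$-valued members of a common $\calL_q$. It defines the random Boolean function $\phi(\epsilon)=f(\sum_i\epsilon_ie_i)$. Call $T\subset\{1,\dots,r\}$ \emph{transversal} if the $t(i)$, $i\in T$, are distinct. Put $W_T=W((e_i)_{i\in T})$ for transversal $T$, and $W_T=0$ otherwise. Let
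\[
\tau_N=1-\sum_kw_k\,k!\binom NkN^{-k},
\]
which tends to $0$ as $N\to\infty$. We claim that, for every frame,
\begin{equation}\label{eq:frame}
\E\sum_T\big(\widehat\phi(T)-W_T\big)^2\le\tau_N,\qquad\sum_k\Big|\E\sum_{|T|=k}\widehat\phi(T)^2-w_k\Big|\le2\tau_N.
\end{equation}

To see this, let $\psi_T=2^{-r}\sum_\epsilon\epsilon^T\Psi(\sum_i\epsilon_ie_i)$. Then $\widehat\phi(T)=J\psi_T$ and $\E\widehat\phi(T)^2=\|\psi_T\|^2$, and these squared norms sum to $1$. For $|T|=k$, the component of $\psi_T$ in $\calH^{\otimes k}$ is $\sqrt{w_k}$ times the sum of the tensor products of $(e_i)_{i\in T}$ in all orders. If $T$ is transversal, its image under $J$ is $W_T$.

The $e_i$ are orthogonal, so this component has squared norm $w_kk!\prod_{i\in T}\|e_i\|^2$. Since $\sum_{i:t(i)=t}\|e_i\|^2=1/N$ for each $t$, the sum over transversal sets of size $k$ is $w_kk!\binom NkN^{-k}$. All remaining components of all the $\psi_T$ therefore have total squared norm $\tau_N$. This proves \eqref{eq:frame}.

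\emph{Step 3: admissible forms.}
For $k\ge1$, $\vv a,\vv b\in\calL_q^k$ and a tuple $\vv t$ of $k$ distinct elements of $\{1,\dots,N\}$, put
\[
W_{\vv t}(\vv a)=W(\ind_{I_{t_1}}\otimes a_1,\dots,\ind_{I_{t_k}}\otimes a_k),\qquad
B_N^k(\vv a,\vv b)=k^{-k}\sum_{\vv t}W_{\vv t}(\vv a)W_{\vv t}(\vv b).
\]
The function $B_N^k$ is multilinear, has a $\Gamma$-invariant law, is nonnegative on the diagonal, and satisfies the first inequality of \eqref{eq:B1}. Since $\E W_{\vv t}(\vv a)^2\le k!N^{-k}\prod_l\|a_l\|_2^2$, it satisfies \eqref{eq:B2}. By tightness, $(B_N^k)_{k\ge1}$ converges in law along a subsequence to some $(B^k)_{k\ge1}$, which inherits all these properties.

It remains to check the upper bound in \eqref{eq:B1}. Suppose first that $a_1,\dots,a_k$ are $\{\pm1\}$-valued. Choose a uniformly random coloring $h:\{1,\dots,N\}\to\{1,\dots,k\}$ and consider the frame $e_t=\ind_{I_t}\otimes a_{h(t)}$. A given $\vv t$ satisfies $h(t_l)=l$ for all $l$ with probability $k^{-k}$. For fixed $h$, distinct such tuples give distinct sets $T=\{t_1,\dots,t_k\}$, and $W_T=W_{\vv t}(\vv a)$. Writing $\E_h$ for the average over colorings, Parseval's identity and Minkowski's inequality give
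\[
B_N^k(\vv a,\vv a)^{1/2}\le\Big(\E_h\sum_TW_T^2\Big)^{1/2}\le1+\Big(\E_h\sum_T\big(\widehat\phi(T)-W_T\big)^2\Big)^{1/2}.
\]
By \eqref{eq:frame} the last term tends to $0$ in probability, so $B^k(\vv a,\vv a)\le1$ almost surely.

Every $a\in\calL_q$ with $\|a\|_\infty\le1$ is a rational convex combination of $\{\pm1\}$-valued members of $\calL_q$. Multilinearity and the first inequality of \eqref{eq:B1} now give the general bound. Hence each $B^k$ is admissible.

\emph{Step 4: atoms.}
Take $c\le v/8$ as in Theorem \ref{thm:junta} with $\varepsilon=v/8$. By \eqref{eq:tail}, we can fix a large $m$ with $\sum_{k>m}w_k\le cv/(4\sqrt m)$. Let $n_0$ be the corresponding constant, and put
\[
\delta=(2^{-n_0}v/4)^{1/2},\qquad\eta=m^{-m}\delta^2/4.
\]
Fix $q$ and $n$, and consider the frame $(\ind_{I_t}\otimes\ind_U)_{t\le N,\,U\in\calP_n(q)}$. The sum $\sum_{T\ne\emptyset}\widehat\phi(T)^2$ lies in $[0,1]$, and its mean tends to $v$ by \eqref{eq:frame}. So it is at least $v/2$ with probability at least $v/2-o(1)$ as $N\to\infty$. By \eqref{eq:frame} and Markov's inequality, $\sum_{|T|>m}\widehat\phi(T)^2$ exceeds $c/\sqrt m$ with probability at most $v/4+o(1)$.

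Hence, with probability at least $v/4-o(1)$, the first sum is at least $v/2$ and Theorem \ref{thm:junta} applies. In that case there is a set of at most $n_0$ coordinates whose subsets $T$ with $1\le|T|\le m$ carry Fourier weight at least $v/2-v/8-v/8$. One of these subsets has $|\widehat\phi(T)|\ge\delta$.

By \eqref{eq:frame}, outside an event of probability $o(1)$ this $T$ has $|W_T|\ge\delta/2$, and in particular is transversal. Its contribution to $B_N^{|T|}$ is then at least $\eta$. The portmanteau theorem for closed sets yields
\begin{equation}\label{eq:heavy}
\P\Big(B^k(\ind_{\vv U},\ind_{\vv U})\ge\eta\text{ for some }k\le m\text{ and }\vv U\in\calP_n(q)^k\Big)\ge v/4.
\end{equation}

The constants do not depend on $q$ or $n$. Now let $q$ be random as in Lemma \ref{lem:noatom}. With probability at least $v/4$, the event in \eqref{eq:heavy} occurs for infinitely many $n$. For such an outcome, pass to a subsequence along which $k$ is constant. The diameters of the cells tend to $0$. By compactness we may assume that the $l$th cell converges to a point $\omega_l$, and that it contains $\omega_l$ either always or never. Its indicator then converges pointwise to that of $\omega_l$ or to $0$.

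Theorem \ref{thm:pel} excludes the limit $0$ and gives $B^k_q(\ind_{\vv\omega},\ind_{\vv\omega})\ge\eta$. So one of $B_q^1,\dots,B_q^m$ has an atom with positive probability, contrary to Lemma \ref{lem:noatom}.
\end{proof}

\section{A two-point homogeneous space}\label{sec:hom}
The action on $\MM_G$ is not transitive. We show that the critical indices remain the same under a very strong form of homogeneity. An isometric action is \emph{two-point homogeneous} if any two ordered pairs at the same distance are related by an element of the group.

\begin{theorem}\label{thm:hom}
There is a countable, non-discrete, measure definite metric space with a two-point homogeneous action of a countable group, on which every real field with stationary increments satisfying \eqref{eq:smooth} vanishes.

On this space the ranges of $\beta$ are those of the non-amenable case of Theorem \ref{thm:main}. Moreover, for $H>\frac12\max(1,1/\alpha)$, no nonzero S$\alpha$S field with stationary increments has increments of scale $O(\dd^H)$.
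\end{theorem}

\begin{proof}
Call a \emph{sign space} a countable set of $\{\pm1\}$-valued random variables whose joint law is invariant under a global change of sign, with the metric $\P(x\ne y)$. Such a space is measure definite. Start with the space $\MM_0$ of Section \ref{sec:space} for the free group $G=\Gamma$ on two generators. Multiplying its elements by a common independent uniform sign makes it a sign space.

We describe one extension step. Let a countable group $G$ act isometrically on a sign space $\MM$. Enumerate the quadruples $(x_n,y_n,x_n',y_n')$ with $\dd(x_n,y_n)=\dd(x_n',y_n')$. Let $G'$ be the free product of $G$ and the free group on generators $t_n$. Consider the classes $[\gamma,x]$ with $\gamma\in G'$ and $x\in\MM$, subject to $[\gamma g,x]=[\gamma,gx]$ for $g\in G$. They form copies of the metric space $\MM$ indexed by $G'/G$. Join $\gamma G$ to $\gamma t_nG$ by an edge $(\gamma,n)$. The resulting graph is the Bass--Serre tree of this decomposition of $G'$ \cite{serre}.

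Choose coset representatives, and use them to give each copy the joint law of $\MM$. Couple the copies along the tree so that, at the edge $(\gamma,n)$,
\[
\big([\gamma,x_n'],[\gamma,y_n']\big)=\big([\gamma t_n,x_n],[\gamma t_n,y_n]\big)\quad\text{almost surely},
\]
and the two sides of the edge are conditionally independent given this pair. This is possible because the law of a symmetric pair of signs is determined by their distance. The coupling is again invariant under a global change of sign.

The conditional expectation of a variable of a copy, given a pair in that copy, is an odd function of two signs. It is therefore linear, and equals the orthogonal projection onto the span of the pair. The correlation of any two variables is thus obtained by composing such projections along the path between their copies. It depends only on distances within copies, and not on the coset representatives. Hence it is $G'$-invariant.

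Identifying points at distance zero gives a sign space $\MM'\supset\MM$ with an isometric action of $G'$ that extends the action of $G$. In this space, $t_n$ maps $(x_n,y_n)$ to $(x_n',y_n')$. Iterating gives spaces $\MM_0\subset\MM_1\subset\cdots$ and an increasing sequence of groups. The union of the spaces is a sign space by Kolmogorov's extension theorem, and the union of the groups acts on it two-point homogeneously.

Let $Z$ have stationary increments on the union and satisfy \eqref{eq:smooth}. It is isotropic by two-point homogeneity, so it vanishes on $\MM_0$ by the proof of Theorem \ref{thm:rigid}. If it vanishes on $\MM_n$, then it is constant on each translate of $\MM_n$. The space $\MM_{n+1}$ is a tree of such translates in which neighbors intersect, so $Z$ vanishes there too. This proves the first assertion. The others follow from the proof of Theorem \ref{thm:main}, with an inequality in place of the equality in \eqref{eq:moment} for the last one.
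\end{proof}

\begin{remark}
Isotropy holds automatically in Theorems \ref{thm:main} and \ref{thm:hom}. We do not know whether it can be dropped from Theorem \ref{thm:rigid} for every non-amenable group.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AH} F.~Aurzada and M.~Helmer. Persistence probabilities of fractional L\'evy fields indexed by hyperbolic space and other Riemannian manifolds. arXiv:2608.17463, 2026.
\bibitem{BGW} M.~Ben-Or, S.~Goldwasser and A.~Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. \emph{Proc. 20th ACM STOC}, 1--10, 1988.
\bibitem{BV} F.~Bombal and I.~Villanueva. Multilinear operators on spaces of continuous functions. \emph{Funct. Approx. Comment. Math.} 26:117--126, 1998.
\bibitem{bourgain} J.~Bourgain. On the distribution of the Fourier spectrum of Boolean functions. \emph{Israel J. Math.} 131:269--276, 2002.
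\bibitem{chentsov} N.~N. Chentsov. L\'evy Brownian motion for several parameters and generalized white noise. \emph{Theory Probab. Appl.} 2:265--266, 1957.
\bibitem{CSV} Y.~Cornulier, Y.~Stalder and A.~Valette. Proper actions of wreath products and generalizations. \emph{Trans. Amer. Math. Soc.} 364:3159--3184, 2012.
\bibitem{FW} Z.~Fu and Y.~Wang. Stable processes with stationary increments parameterized by metric spaces. arXiv:1812.10746, 2018.
\bibitem{FW2} Z.~Fu and Y.~Wang. Simulations for Karlin random fields. arXiv:2003.10790, 2020.
\bibitem{IKOS} Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky and A.~Sahai. Zero-knowledge from secure multiparty computation. \emph{Proc. 39th ACM STOC}, 21--30, 2007.
\bibitem{istas} J.~Istas. On fractional stable fields indexed by metric spaces. \emph{Electron. Commun. Probab.} 11:242--251, 2006.
\bibitem{kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
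\bibitem{khot} S.~Khot. Hardness results for coloring 3-colorable 3-uniform hypergraphs. \emph{Proc. 43rd IEEE FOCS}, 23--32, 2002.
\bibitem{KN} S.~Khot and A.~Naor. Nonembeddability theorems via Fourier analysis. \emph{Math. Ann.} 334:821--852, 2006.
\bibitem{KV} S.~Khot and N.~Vishnoi. The unique games conjecture, integrality gap for cut problems and embeddability of negative-type metrics into $\ell_1$. \emph{J. ACM} 62(1), Article 8, 2015.
\bibitem{KKO} G.~Kindler, N.~Kirshner and R.~O'Donnell. Gaussian noise sensitivity and Fourier tails. \emph{Israel J. Math.} 225:71--109, 2018.
\bibitem{levy} P.~L\'evy. \emph{Processus stochastiques et mouvement brownien}. Second edition, Gauthier-Villars, 1965.
\bibitem{pelczynski} A.~Pe\l czy\'nski. A theorem of Dunford--Pettis type for polynomial operators. \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} 11:379--386, 1963.
\bibitem{RS} G.~Robertson and T.~Steger. Negative definite kernels and a dynamical characterization of property (T) for countable groups. \emph{Ergodic Theory Dynam. Systems} 18:247--253, 1998.
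\bibitem{ST} G.~Samorodnitsky and M.~S. Taqqu. \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall, 1994.
\bibitem{serre} J.-P. Serre. \emph{Trees}. Springer, 1980.
\bibitem{shamir} A.~Shamir. How to share a secret. \emph{Comm. ACM} 22:612--613, 1979.
\bibitem{SWZ} Y.~Shen, Y.~Wang and N.~Zhang. An aggregated model for Karlin stable processes. arXiv:2107.03822, 2021.
\bibitem{takenaka} S.~Takenaka. Integral-geometric construction of self-similar stable processes. \emph{Nagoya Math. J.} 123:1--12, 1991.
\bibitem{zimmer} R.~J. Zimmer. \emph{Ergodic Theory and Semisimple Groups}. Birkh\"auser, 1984.
\end{thebibliography}

\end{document}
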